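\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slq}{\mathfrak{sl}_4}
\newcommand{\glq}{\mathfrak{gl}_4}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ov}{\overline}

\title[Spinors and finite Verma modules over $CK_6$]{Spinors and the homology of the complexes of finite Verma modules over $CK_6$}
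\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{17B65, 17B70, 17B10}
\keywords{conformal superalgebras, finite Verma modules, Clifford algebras, Pieri's rule}

\begin{document}
\begin{abstract}
We give a short proof of Bagnoli's theorem on the homology of the first and third quadrants of the complexes of finite Verma modules over $\mathcal A(CK_6)\cong E(1,6)$. The proof rests on Pieri's rule for $\slq$ and needs no spectral sequences, no conformal duality and no formulas for the differentials. It treats all quadrants at once, and shows that the complexes are also exact in the second quadrant.
\end{abstract}
\maketitle

\section{Introduction}
In the classification of finite simple conformal superalgebras \cite{FK} there is one exceptional member, the superalgebra $CK_6$ of Cheng and Kac \cite{CK6}. The finite irreducible modules over the other members were studied in \cite{CK,CL,BKLR,BKLK,BC}, and those over $CK_6$ were classified in \cite{BKL} and in \cite{MZ}.

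Boyallian, Kac and Liberati \cite{BKL} work with the annihilation superalgebra $\g=\mathcal A(CK_6)\cong E(1,6)$ and find all singular vectors of its finite Verma modules. The resulting morphisms form complexes, which run through three families of modules, called the quadrants \textbf{A}, \textbf{B} and \textbf{C}. Bagnoli \cite{B} proved that in quadrants \textbf{A} and \textbf{C} the homology vanishes, apart from a one-dimensional trivial module at the origin of \textbf{A} and another at the point $(1,0)$ of \textbf{C}. Her proof, the only one we know of, follows the spectral sequence method of \cite{KR,BK4}. For quadrant \textbf{A} it involves a long case analysis of polynomial solutions of five differential equations, together with explicit singular vectors of degrees $3$ and $5$. Quadrant \textbf{C} is reached through the duality theorem of \cite{CCK}, and the boundary complexes are handled by results on $K_6$ from \cite{BKLK}. Quadrant \textbf{B} is left as a question in \cite{B}.

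Here we prove the theorem of \cite{B} in full, along with exactness in quadrant \textbf{B}, in two steps. Finite Verma modules are free over $\C[\Theta]$, where $\Theta$ spans $\g_{-2}$. First we set $\Theta=1$. This turns $U(\g_{<0})$ into the algebra of $8\times8$ matrices, and it replaces the Verma module induced from $V$ by $S\otimes V$, where $S$ is the spinor module. In our complexes $S\otimes V$ has at most six irreducible $\slq$-constituents, and they cancel in pairs. Second, exactness at $\Theta=1$ forces $\g$ to act trivially on the homology of the original complexes. The homology can therefore be computed on the $\g_0$-invariant vectors, and in all the complexes together these span a space of dimension eight.

From the representation theory of $E(1,6)$ we use only the list of singular vectors, which is needed to define the complexes. No result of \cite{B} is used. Two of our lemmas are forms of known facts, and we prove both. Lemma \ref{torsion} comes from the principle that a conformal algebra annihilates the torsion of its modules (see \cite{DK}). Lemma \ref{degreeone} amounts to the two-box exterior case of Olver's nonvanishing lemma for Pieri maps \cite{O}, \cite[Section 1.2]{SW}. The idea of deducing exactness from such a lemma by matching constituents is also found in \cite{O} and \cite[Section 2.1]{SW}, for resolutions over symmetric and exterior algebras.

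Section 2 contains the lemma on setting $\Theta=1$. Sections 3 and 4 describe $\g$ and the complexes. Section 5 collects what we need about spinors. In Section 6 we compute the homology and describe the irreducible quotients.

\section{Preliminaries on finite Verma modules}
Modules over a conformal superalgebra can be studied through its annihilation superalgebra \cite{CK}, and we work with the latter throughout. In this section $\g=\bigoplus_{j\geq-2}\g_j$ is a $\Z$-graded complex Lie superalgebra with even elements $t\in\g_0$ and $\Theta\in\g_{-2}$ such that, for all $j\geq-2$,
\begin{equation}\label{axioms}
[t,x]=jx\quad(x\in\g_j),\qquad [\Theta,\g_{j+2}]=\g_j.
\end{equation}
We put $U=U(\g_{<0})=\bigoplus_{d\geq0}U_d$, where $\ad t$ acts on $U_d$ by $-d$.

\begin{defi}
Let $V$ be a finite-dimensional irreducible $\g_0$-module, and let $\g_{>0}$ act on it by zero. The associated \emph{finite Verma module} is
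\[
\Ind(V)=U(\g)\otimes_{U(\g_{\geq0})}V=U\otimes V.
\]
The elements of $U_d\otimes V$ have \emph{degree} $d$. A nonzero homogeneous vector killed by $\g_{>0}$ is called \emph{singular}, and \emph{nontrivial} if its degree is positive. A morphism $\Ind(V)\to\Ind(V')$ has degree $d$ if it maps $1\otimes V$ into $U_d\otimes V'$.
\end{defi}

If $t$ acts on $V$ by $n_0$, then it acts on $U_d\otimes V$ by $n_0-d$. Hence submodules of $\Ind(V)$ are graded, and $\Ind(V)$ has a unique irreducible quotient.

\begin{lem}\label{torsion}
Let $L\xrightarrow{\alpha}M\xrightarrow{\beta}N$ be a complex of $\g$-modules that are free of finite rank over $\C[\Theta]$. If its reduction modulo $\Theta-1$ is exact in the middle, then $\g$ acts by zero on $H=\Ker\beta/\Ima\alpha$.
\end{lem}
\begin{proof}
Let $z\in\Ker\beta$. By assumption $z=\alpha(y)+(\Theta-1)z'$ for some $y\in L$ and $z'\in M$. Then $(\Theta-1)\beta(z')=0$, so $\beta(z')=0$. Thus $H=(\Theta-1)H$. The finitely generated $\C[\Theta]$-module $H$ therefore has no nonzero free summand, so it is finite-dimensional. Since $\ad t$ has finitely many eigenvalues on $\End H$, the space $\g_j$ acts by zero for all large $j$. By \eqref{axioms} and descending induction, it does so for all $j$.
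\end{proof}

\section{The conformal superalgebra $CK_6$}
We describe the annihilation superalgebra of $CK_6$ as in \cite[Section 3]{BKL}. Let $t$ be an even variable and $\xi_1,\dots,\xi_6$ odd variables. The space $\C[t]\otimes\Lambda(\xi_1,\dots,\xi_6)$ carries the contact bracket
\[
[f,g]=\Big(2f-\sum_k\xi_k\partial_kf\Big)\partial_tg-\partial_tf\Big(2g-\sum_k\xi_k\partial_kg\Big)+(-1)^{p(f)}\sum_k\partial_kf\,\partial_kg,
\]
where $\partial_k=\partial/\partial\xi_k$ and $p(f)$ is the parity. It is graded by $\deg t^m\xi_I=2m+|I|-2$. From now on $\g=\mathcal A(CK_6)$ is the graded subalgebra spanned by
\[
t^m\xi_I-\sqrt{-1}\,(-1)^{|I|(|I|+1)/2}\,\partial_t^{3-|I|}(t^m)\,\xi_I^*,\qquad m\geq0,\quad |I|\leq3,
\]
where $\xi_I^*$ is the signed monomial with $\xi_I\xi_I^*=\xi_1\cdots\xi_6$. Let $\Theta\in\g_{-2}$ be the constant $-\frac12$. Then $\ad\Theta=-\partial_t$, and \eqref{axioms} holds. Moreover
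\[
\g_{-2}=\C\Theta,\qquad W:=\g_{-1}=\langle\xi_1,\dots,\xi_6\rangle,\qquad \g_0=\C t\oplus\mathfrak{so}(W)\cong\C t\oplus\slq .
\]
The element $\Theta$ is central in $U$, and $\xi_k\xi_l+\xi_l\xi_k=2\delta_{kl}\Theta$ in $U$. We embed $\Lambda W$ in $U$ by antisymmetrization. By the Poincar\'e--Birkhoff--Witt theorem, as $\slq$-modules,
\begin{equation}\label{pbw}
U=\C[\Theta]\otimes\Lambda W,\qquad U_d=\bigoplus_{j\geq0}\Theta^j\Lambda^{d-2j}W.
\end{equation}
In particular, finite Verma modules are free of finite rank over $\C[\Theta]$.

Let $F(a,b,c)$ be the irreducible $\slq$-module of highest weight $(a,b,c)$, with the convention that $F(a,b,c)=0$ if an entry is negative. We order the fundamental weights as in \cite{B}, so that $(a,b,c)$ is the weight $a\lambda_3+b\lambda_1+c\lambda_2$ of \cite{BKL}. Put $E=F(1,0,0)=\C^4$, so that $W\cong W^*\cong\Lambda^2E$. We write $M(a,b,c,n_0)$ for the Verma module induced from $F(a,b,c)$ with $t$ acting by $n_0$. For $a,b,c\geq0$, the three quadrants consist of the modules
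\begin{align*}
M_A^{a,b}&=M\big(a,b,0,-b-\tfrac a2\big),\\
M_B^{a,c}&=M\big(a,0,c,\tfrac{c-a}2+2\big),\\
M_C^{b,c}&=M\big(0,b,c,b+\tfrac c2+4\big).
\end{align*}

\section{The morphisms}
A highest weight singular vector in a finite Verma module $N$ determines a nonzero morphism $M\to N$, where $M$ is the finite Verma module with that highest weight. In these terms the classification of singular vectors reads as follows. The degree bound on which it relies is proved in \cite{Bbound}.

\begin{thm}[{\cite[Theorem 4.1]{BKL}}]\label{singular}
Up to scalars, the nontrivial highest weight singular vectors of finite Verma modules over $\g$ correspond to the following morphisms, where $a,b,c\geq0$:
\begin{align*}
&\text{degree $1$:}&&\nabla_A\colon M_A^{a,b+1}\to M_A^{a,b},\qquad \nabla_B\colon M_B^{a+1,c}\to M_B^{a,c+1},\\
&&&\nabla_C\colon M_C^{b,c}\to M_C^{b+1,c};\\
&\text{degree $3$:}&&\nabla_3\colon M_A^{a+2,0}\to M_B^{a,0},\qquad \widetilde\nabla_3\colon M_B^{0,c}\to M_C^{0,c+2};\\
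&\text{degree $5$:}&&\nabla_5\colon M_A^{1,0}\to M_C^{0,1}.
\end{align*}
In particular, a finite Verma module has at most one such vector up to a scalar.
\end{thm}

Two consecutive morphisms have zero composite, since otherwise there would be a nontrivial singular vector of even degree. We thus have one complex $\mathcal M_n$ for each $n\geq0$:
\begin{align*}
\mathcal M_0:&\quad\cdots\to M_A^{0,1}\to M_A^{0,0}\xrightarrow{\ 0\ }M_C^{0,0}\to M_C^{1,0}\to\cdots,\\
\mathcal M_1:&\quad\cdots\to M_A^{1,1}\to M_A^{1,0}\xrightarrow{\nabla_5}M_C^{0,1}\to M_C^{1,1}\to\cdots,\\
\mathcal M_n:&\quad\cdots\to M_A^{n,0}\xrightarrow{\nabla_3}M_B^{n-2,0}\to\cdots\to M_B^{0,n-2}\xrightarrow{\widetilde\nabla_3}M_C^{0,n}\to\cdots\quad(n\geq2).
\end{align*}
The unlabelled arrows have degree $1$, and the zero arrow only serves to join the two halves of $\mathcal M_0$. We let the parity of the inducing module alternate along each complex, so that all arrows are even and $U$-linear. Each module $M_X^{p,q}$, for $X=A,B,C$, appears exactly once in these complexes. We denote the homology at that place by $H^{p,q}(M_X)$.

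\section{Preliminaries on spinors}
The algebra $\Cl=U/(\Theta-1)$ is the Clifford algebra of $W$. We use the following classical facts (see \cite[Lecture 20]{FH}). The algebra $\Cl$ is isomorphic to the algebra of $8\times8$ matrices, so its simple \emph{right} module $S$ is faithful and $\Cl\cong S^{\oplus8}$ as a right module. There is a Lie algebra isomorphism $\sigma$ from $\slq$ onto $\Lambda^2W\subset\Cl$ such that $x\in\slq$ acts on $\Cl$ by $\ad\sigma(x)$. With the action $x.s=-s\sigma(x)$, the module $S$ is the sum of the two half-spin modules,
\[
S=E\oplus E^*,\qquad E\,W\subset E^*,\qquad E^*W\subset E.
\]

We also use Pieri's rule: if $T$ is one of $E$, $\Lambda^2E$, $E^*$, then $T\otimes F(\lambda)\cong\bigoplus_\varepsilon F(\lambda+\varepsilon)$ for $\lambda$ dominant, where $\varepsilon$ runs over the weights of $T$. The weights of $S$ are
\begin{equation}\label{weights}
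\pm(1,0,0),\quad\pm(-1,1,0),\quad\pm(0,-1,1),\quad\pm(0,0,1).
\end{equation}
They are distinct, so $S\otimes F(\lambda)$ is multiplicity free, and so is $\Lambda^2E\otimes F(\lambda)$.

For $M=\Ind(V)$ we put
\[
\ov M=S\otimes_UM=S\otimes V.
\]
Since $x.(su)=(x.s)u+s[x,u]$ for $x\in\slq$ and $u\in U$, the diagonal action of $\slq$ on $S\otimes_UM$ is well defined, and it is the usual action on $S\otimes V$. A morphism $\nabla\colon M\to N$ induces the $\slq$-equivariant map $\ov\nabla=1\otimes\nabla\colon\ov M\to\ov N$.

\begin{lem}\label{nonzero}
If $\nabla\colon\Ind(V)\to\Ind(V')$ is a nonzero morphism of degree $d$, then $\ov\nabla\neq0$.
\end{lem}
\begin{proof}
Choose $v\in V$ with $\nabla(1\otimes v)=\sum_ku_k\otimes v'_k\neq0$, where $u_k\in U_d$ and the $v'_k$ form a basis of $V'$. Then $\ov\nabla(s\otimes v)=\sum_ksu_k\otimes v_k'$. By \eqref{pbw} the map $U_d\to\Cl$ is injective. As $S$ is faithful, $su_k\neq0$ for some $s$ and $k$.
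\end{proof}

In degree $1$ we need more. The last step of the next proof is the familiar computation with Jucys--Murphy elements (compare \cite{OV}).

\begin{lem}\label{degreeone}
Let $\nabla\colon\Ind(V)\to\Ind(V')$ be a nonzero morphism of degree $1$. If an irreducible $\slq$-submodule $X\subset S\otimes V$ also occurs in $S\otimes V'$, then $\ov\nabla(X)\neq0$.
\end{lem}
\begin{proof}
Write $\nabla(1\otimes v)=\sum_k\xi_k\otimes\phi_k(v)$. We shall only use that this is a nonzero $\slq$-map $V\to W\otimes V'$. Since $S\otimes V$ is multiplicity free, $X$ lies in $E\otimes V$ or in $E^*\otimes V$. The outer automorphism of $\slq$ exchanges the two cases, so we may assume $X\subset E\otimes V$. Contracting $\ov\nabla(e\otimes v)\in E^*\otimes V'$ with $e'\in E$ gives an equivariant map
\[
\psi\colon E\otimes E\otimes V\to V',\qquad \psi(e'\otimes e\otimes v)=\sum_k\langle e',e\xi_k\rangle\,\phi_k(v).
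\]
The form $\langle e',ew\rangle$ defines a nonzero equivariant map $E\otimes E\to W^*\cong\Lambda^2E$, which must be surjective with kernel $\Sym^2E$. Hence $\psi$ is nonzero and vanishes on $\Sym^2E\otimes V$. So $V'$ occurs in $\Lambda^2E\otimes V$, exactly once, and $\psi$ is injective on this copy of $V'$.

It follows that the central element $\sqrt{-1}$ of $SL_4$ acts on $V$ and $V'$ by opposite scalars, so $X$ cannot occur in $E\otimes V'$. Thus $X$ occurs in $E^*\otimes V'$, that is, $E\otimes X$ contains a submodule $Y\cong V'$. Suppose that $\ov\nabla(X)=0$. Then $\psi(Y)=0$, so $Y$ projects to zero in $\Lambda^2E\otimes V$. In other words, the flip $\tau$ of the two factors $E$ is the identity on $Y$.

Extend $V$ to a $\glq$-module. The highest weights of $V$, $X$ and $Y$ are then of the form $\nu-\varepsilon_i$, $\nu$ and $\nu+\varepsilon_j$, where $\varepsilon_1,\dots,\varepsilon_4$ are the weights of $E$. Here $i\neq j$, because $V'$ occurs in $\Lambda^2E\otimes V$. Let $\Omega=\sum_{p,q}e_{pq}\otimes e_{qp}$, where the $e_{pq}$ are the matrix units. The Casimir element $\sum e_{pq}e_{qp}$ acts in highest weight $\mu$ by $C(\mu)=\sum_k\mu_k(\mu_k+5-2k)$. Hence, on the constituent of highest weight $\mu+\varepsilon_k$ in $E\otimes F(\mu)$, the operator $\Omega$ acts by
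\[
\tfrac12\big(C(\mu+\varepsilon_k)-C(\mu)-C(\varepsilon_1)\big)=\mu_k-k+1.
\]
Let $\Omega_{rs}$ denote $\Omega$ acting on the factors $r$ and $s$ of $E\otimes E\otimes V$. On $Y$ we obtain
\[
\Omega_{23}=\nu_i-i,\qquad\Omega_{12}+\Omega_{13}=\nu_j-j+1.
\]
But $\Omega_{12}=\tau$ and $\Omega_{13}=\tau\Omega_{23}\tau$, and $\tau=1$ on $Y$. Therefore $\nu_i-i=\nu_j-j$. This is impossible, since $\nu_k-k$ is strictly decreasing in $k$.
\end{proof}

\section{Homology}
We begin with the complexes at $\Theta=1$.

\begin{prop}\label{generic}
The complex $\ov{\mathcal M}_n=S\otimes_U\mathcal M_n$ is exact for every $n\geq0$.
\end{prop}
\begin{proof}
For $a,b,c\geq-1$ put
\begin{align*}
X_A^{a,b}&=F(a+1,b,0)\oplus F(a-1,b+1,0)\oplus F(a,b,1),\\
X_B^{a,c}&=F(a+1,0,c+1)\oplus F(a,1,c)\oplus F(a,0,c),\\
X_C^{b,c}&=F(0,b,c+1)\oplus F(0,b+1,c-1)\oplus F(1,b,c).
\end{align*}
Pieri's rule and \eqref{weights} give the multiplicity free decompositions
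\begin{align*}
\ov M_A^{a,b}&=X_A^{a,b}\oplus X_A^{a,b-1},\\
\ov M_B^{a,c}&=X_B^{a,c-1}\oplus X_B^{a-1,c},\\
\ov M_C^{b,c}&=X_C^{b-1,c}\oplus X_C^{b,c}.
\end{align*}
In each line call the first summand $\ov M_{\inc}$ and the second $\ov M_{\out}$. For every arrow $\nabla\colon M\to N$ of $\mathcal M_n$ we have $\ov M_{\out}\cong\ov N_{\inc}$. For the arrows of degree $1$ the indices agree, and for the other arrows we have
\begin{align*}
\nabla_3:&\ \ X_A^{a+2,-1}=F(a+1,0,0)=X_B^{a,-1},&\nabla_5:&\ \ X_A^{1,-1}=F(0,0,0)=X_C^{-1,1},\\
\widetilde\nabla_3:&\ \ X_B^{-1,c}=F(0,0,c+1)=X_C^{-1,c+2},&0:&\ \ X_A^{0,-1}=0=X_C^{-1,0}.
\end{align*}

We claim that $\ov\nabla$ is injective on $\ov M_{\out}$. Since $\ov N$ is multiplicity free, this implies $\ov\nabla(\ov M_{\out})=\ov N_{\inc}$. For the zero arrow there is nothing to prove, and in degree $1$ the claim follows from Lemma \ref{degreeone}. Let $\nabla$ have degree $3$ or $5$, and suppose that the claim holds for the preceding arrow. Then $\ov M_{\inc}$ consists of boundaries, so $\ov\nabla$ vanishes on it. By Lemma \ref{nonzero}, $\ov\nabla$ is nonzero on $\ov M_{\out}$, and it is injective there because $\ov M_{\out}$ is irreducible. This settles first $\nabla_3$ and $\nabla_5$, which are preceded by $\nabla_A$, and then $\widetilde\nabla_3$, which is preceded by $\nabla_B$ or $\nabla_3$.

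Thus in every term $\ov M=\ov M_{\inc}\oplus\ov M_{\out}$ the boundaries contain $\ov M_{\inc}$, while the cycles meet $\ov M_{\out}$ in zero. Hence both are equal to $\ov M_{\inc}$.
\end{proof}

\begin{thm}\label{main}
As $\g$-modules, with $\C$ denoting the trivial module,
\[
H^{0,0}(M_A)\cong\C,\qquad H^{1,0}(M_C)\cong\C,
\]
and all the other spaces $H^{a,b}(M_A)$, $H^{a,c}(M_B)$, $H^{b,c}(M_C)$ are zero.
\end{thm}
\begin{proof}
The reduction of $\mathcal M_n$ modulo $\Theta-1$ is $\Cl\otimes_U\mathcal M_n\cong(\ov{\mathcal M}_n)^{\oplus8}$, which is exact by Proposition \ref{generic}. By Lemma \ref{torsion}, $\g$ acts by zero on the homology of $\mathcal M_n$. Finite Verma modules are semisimple over $\g_0$, so taking $\g_0$-invariants commutes with taking homology. Hence $\mathcal M_n$ has the same homology as its subcomplex $\mathcal M_n^{\g_0}$ of invariants.

Let $M=\Ind(V)$, with $t$ acting on $V$ by $n_0$. Then $M^{\g_0}=(U_{n_0}\otimes V)^{\slq}$. By \eqref{pbw} this is zero unless $n_0$ is a nonnegative integer and $V^*$ occurs in $\Lambda W$. Now $\Lambda^{6-k}W\cong\Lambda^kW$, and for $k=0,1,2,3$ these modules are
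\[
F(0,0,0),\qquad F(0,1,0),\qquad F(1,0,1),\qquad F(2,0,0)\oplus F(0,0,2).
\]
In quadrant \textbf{A} we have $n_0<0$ away from the origin. This leaves the following modules.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
M&n_0&\text{summands of $U_{n_0}$ containing $V^*$}&\dim M^{\g_0}\\ \hline
M_A^{0,0}&0&\C&1\\
M_B^{0,0}&2&\C\Theta&1\\
M_B^{2,0}&1&\text{none}&0\\
M_B^{1,1}&2&\Lambda^2W&1\\
M_B^{0,2}&3&\Lambda^3W&1\\
M_C^{0,0}&4&\C\Theta^2&1\\
M_C^{1,0}&5&\Theta^2W,\ \Lambda^5W&2\\
M_C^{0,2}&5&\Theta\Lambda^3W&1
\end{array}
\]
So the sum of all the complexes $\mathcal M_n^{\g_0}$ consists of one copy of $\C$ at $M_A^{0,0}$ and of the restrictions to invariants of the three maps
\[
\nabla_C\colon M_C^{0,0}\to M_C^{1,0},\qquad
\widetilde\nabla_3\colon M_B^{0,0}\to M_C^{0,2},\qquad
\nabla_B\colon M_B^{1,1}\to M_B^{0,2}.
\]
These restrictions have the form $\C\to\C^2$, $\C\to\C$ and $\C\to\C$. It remains to show that they are nonzero.

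In the first two cases the source is generated by $1\otimes1$, whose image is therefore nonzero. The invariants are $\Theta^2\otimes1$ and $\Theta\otimes1$, and their images are nonzero because the targets are free over $\C[\Theta]$.

In the third case the invariant is $z=\sum_ku_k\otimes v_k$, where $(u_k)$ and $(v_k)$ are dual bases of $\Lambda^2W$ and $F(1,0,1)$. The map
\[
E^*\to\ov M_B^{1,1},\qquad s\mapsto s\otimes z=\sum_ksu_k\otimes v_k,
\]
is equivariant. It is nonzero, since the $u_k$ span $\sigma(\slq)$ and $\slq$ acts nontrivially on $E^*$. Its image is thus the unique copy of $E^*=F(0,0,1)$ in $\ov M_B^{1,1}$. This module also occurs in $S\otimes F(0,0,2)$, so Lemma \ref{degreeone} gives $s\otimes\nabla_B(z)=\ov\nabla_B(s\otimes z)\neq0$ for some $s$. Hence $\nabla_B(z)\neq0$.
\end{proof}

We conclude with the realization of the irreducible quotients.

\begin{cor}
Let $L\xrightarrow{\alpha}M\xrightarrow{\beta}N$ be consecutive arrows of $\mathcal M_n$, and let $I$ be the irreducible quotient of $M$. Then $I\cong\Ima\beta$ if $M\neq M_A^{0,0}$, and $I\cong\Coker\alpha$ if $M\neq M_C^{1,0}$.
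\end{cor}
\begin{proof}
If $M=M_A^{0,0}$, then $\Coker\alpha\cong\C$ by Theorem \ref{main}. Otherwise $\beta$ is nonzero and of positive degree. The lowest degree component of a nonzero submodule of $\Ima\beta$ contains a nontrivial highest weight singular vector of $N$. By Theorem \ref{singular} this vector is proportional to the one defining $\beta$, which generates $\Ima\beta$. So $\Ima\beta\cong M/\Ker\beta$ is irreducible. If moreover $M\neq M_C^{1,0}$, then $\Ker\beta=\Ima\alpha$ by Theorem \ref{main}.
\end{proof}

\end{document}
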